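# A short proof that faithfully flat weak content algebras are semicontent, over any ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein and Shapiro proved that a faithfully flat algebra over a Noetherian ring is a weak content algebra if and only if it is a semicontent algebra. We give a short proof using only Nakayama's lemma and flatness. It works over every commutative ring, a case they left open. We also give a semicontent algebra, free of rank two, that is not a content algebra.

## 1. Introduction

Rings are commutative with identity. Let $S$ be an $R$-algebra. The *content* $c(g)$ of $g\in S$ is the intersection of the ideals $I\subseteq R$ with $g\in IS$. The algebra is *Ohm–Rush* if $g\in c(g)S$ for all $g$. An Ohm–Rush algebra is called

- a *weak content algebra* [Ru] if $\sqrt{c(fg)}=\sqrt{c(f)c(g)}$ for all $f,g\in S$;
- a *semicontent algebra* [ES1] if it is faithfully flat and, for all $f,g\in S$ and all multiplicative sets $W\subseteq R$, the equality $c(f)_W=R_W$ implies $c(fg)_W=c(g)_W$;
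- a *content algebra* [OR] if it is faithfully flat and all $f,g\in S$ satisfy the Dedekind–Mertens formula $c(f)^{n+1}c(g)=c(f)^nc(fg)$ for some $n\ge0$.

Content implies semicontent, and semicontent implies weak content. Epstein and Shapiro asked whether either implication can be reversed for faithfully flat algebras [ES1, §5.1].

### Previous results

The main theorem of [ES2], its Corollary 4.3, says that a faithfully flat weak content algebra over a **Noetherian** ring is semicontent. The proof has three ingredients:

1. Dutton's description of coprimary modules by strong Krull primes [Du].
2. A flat base change theorem for strong Krull primes [ES0].
3. A criterion for the semicontent property [ES1, Proposition 2.7], proved by localizing the content function and taking a primary decomposition of $c(fg)$.

The first two show that primary ideals extend to primary ideals [ES2, Theorem 4.2]. When both rings are Noetherian, that step also appears in Ananyan and Hochster [AH, Proposition 2.10].

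The paper [ES2] also treats maps with zero-dimensional fibers, and shows that all three notions agree for faithfully flat algebras over an Artinian ring. Epstein [Ep] later recorded both general questions as still open. I know of no other published proof of the Noetherian theorem, and of no earlier answer to either general question.

### What is new

**Theorem 1.** *Let $R$ be any ring and $S$ a faithfully flat Ohm–Rush $R$-algebra. The following are equivalent.*

- (a) *$S$ is a weak content algebra.*
- (b) *For all $f,g\in S$ there is an $n\geq 0$ with $c(f)^n\,c(g)\subseteq c(fg)$.*
- (c) *$S$ is a semicontent algebra.*

The whole proof is in Section 2. It uses none of the three ingredients above, and it needs no associated primes, prime filtrations or induction. The idea is to work with $c(g)/c(fg)$ in place of $R/c(fg)$. This module is always finitely generated, and a single linear form on it suffices.

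Sections 3 and 4 are not needed for Theorem 1. Section 3 recovers the Artinian and primary ideal theorems of [ES2]. Section 4 shows that semicontent does not imply content, which answers the other half of the question in [ES1].

## 2. The proof

In an Ohm–Rush algebra, by definition,

$$g\in IS\iff c(g)\subseteq I \tag{1}$$

for every ideal $I$ of $R$. This has three immediate consequences.

First, $c(fg)\subseteq c(g)$, since $fg\in c(g)S$. Second, $c(g)$ is finitely generated: if $g=\sum_{i=1}^r a_is_i$ with $a_i\in c(g)$ and $s_i\in S$, then $c(g)=(a_1,\dots,a_r)$. Third, two ideals have the same radical exactly when they lie in the same primes. So $S$ is a weak content algebra if and only if, for every prime $\mathfrak p$ of $R$,

$$f\notin\mathfrak pS\ \text{ and }\ g\notin\mathfrak pS\ \Longrightarrow\ fg\notin\mathfrak pS. \tag{2}$$

**Lemma 2.** *Let $S$ be a flat Ohm–Rush $R$-algebra and $\mathfrak p$ a prime of $R$. If $f\in S$ is a nonzerodivisor on $S/\mathfrak pS$, then $c(fg)_{\mathfrak p}=c(g)_{\mathfrak p}$ for all $g\in S$.*

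*Proof.* Put $J=c(g)$ and $M=J/c(fg)$, and suppose that $M_{\mathfrak p}\neq0$. By Nakayama's lemma, $M_{\mathfrak p}/\mathfrak pM_{\mathfrak p}$ is a nonzero vector space over the fraction field of $R/\mathfrak p$. Choose a nonzero linear form on it, and clear denominators so that its values on a finite generating set of $J$ lie in $R/\mathfrak p$. This gives a nonzero $R$-linear map $J\to R/\mathfrak p$ whose kernel $K$ satisfies

$$c(fg)\subseteq K\subsetneq c(g).$$

By (1), $fg\in KS$ and $g\in JS\setminus KS$. Since $S$ is flat, tensoring $J/K\hookrightarrow R/\mathfrak p$ with $S$ gives an $S$-linear injection

$$JS/KS\;\cong\;(J/K)\otimes_RS\;\hookrightarrow\; S/\mathfrak pS .$$

The image of $g$ is nonzero and is killed by $f$, a contradiction. ∎

*Proof of Theorem 1.*

(a)⇒(b). Let $M=c(g)/c(fg)$, and let $\mathfrak p$ be a prime not containing $c(f)$. By (1) and (2), $f$ is a nonzerodivisor on $S/\mathfrak pS$, so $M_{\mathfrak p}=0$ by Lemma 2. As $M$ is finitely generated, $\mathfrak p$ does not contain $\operatorname{Ann}M$. Hence $c(f)\subseteq\sqrt{\operatorname{Ann}M}$. As $c(f)$ is finitely generated, some power of it kills $M$.

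(b)⇒(c). If $c(f)_W=R_W$, localizing the inclusions $c(f)^nc(g)\subseteq c(fg)\subseteq c(g)$ at $W$ gives $c(fg)_W=c(g)_W$.

(c)⇒(a). If $f,g\notin\mathfrak pS$, then $c(f)_{\mathfrak p}=c(g)_{\mathfrak p}=R_{\mathfrak p}$. Taking $W=R\setminus\mathfrak p$ gives $c(fg)_{\mathfrak p}=R_{\mathfrak p}$, so $fg\notin\mathfrak pS$. This is (2). ∎

**Credits.** The existence of a nonzero map $M\to R/\mathfrak p$ for a finitely generated $M$ with $M_{\mathfrak p}\ne0$, reproved above, is classical [Bo, Ch. II, §4.4]. Lemma 2 is in the spirit of Grothendieck's lemma on lifting nonzerodivisors from the closed fiber of a flat map of Noetherian local rings (see [Ma, §22]). Here the finite generation of $c(g)$ replaces the Noetherian hypotheses. The implication (c)⇒(a), and the observation that (c) can be tested prime by prime, are in [ES1].

## 3. Consequences

We first recover the Artinian theorem [ES2, Theorem 4.16]. As noted in [ES2, Proposition 4.15], every flat algebra $S$ over an Artinian ring is Ohm–Rush. Indeed, flatness gives $IS\cap I'S=(I\cap I')S$, so a minimal member of $\{I: g\in IS\}$ is its least member.

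**Corollary 3.** *Let $R$ be Artinian and $S$ a flat $R$-algebra such that $\mathfrak pS$ is prime for every prime $\mathfrak p$ of $R$. Then $S$ is a content algebra. In particular, every faithfully flat weak content $R$-algebra is a content algebra.*

*Proof.* The algebra is Ohm–Rush, and it is faithfully flat because no prime extends to the unit ideal. Choose $n$ with $\mathfrak p^nR_{\mathfrak p}=0$ for each of the finitely many primes $\mathfrak p$. We check the formula $c(f)^{n+1}c(g)=c(f)^nc(fg)$ locally at $\mathfrak p$. If $c(f)\subseteq\mathfrak p$, both sides vanish. Otherwise $f\notin\mathfrak pS$, and the formula is Lemma 2. The last assertion follows from (2). ∎

Cases (ii) and (iii) of the next result give [ES2, Theorem 4.2].

**Corollary 4.** *Let $S$ be a flat $R$-algebra, $\mathfrak p$ a prime of $R$ such that $\mathfrak pS$ is prime, and $\mathfrak q$ a $\mathfrak p$-primary ideal. Then $\mathfrak qS$ is $\mathfrak pS$-primary in each of these cases:*

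- (i) *$S$ is Ohm–Rush;*
- (ii) *$R$ is Noetherian;*
- (iii) *the fiber of $R\to S$ over $\mathfrak p$ is zero-dimensional.*

*Proof.* We have $\sqrt{\mathfrak qS}=\mathfrak pS$. So we must show that each $f\notin\mathfrak pS$ is a nonzerodivisor on $S/\mathfrak qS$.

In case (i), suppose $fg\in\mathfrak qS$. Lemma 2 gives $c(g)_{\mathfrak p}=c(fg)_{\mathfrak p}\subseteq\mathfrak qR_{\mathfrak p}$. Since $\mathfrak q$ is $\mathfrak p$-primary, $c(g)\subseteq\mathfrak q$, and so $g\in\mathfrak qS$.

For the other cases, put $A=R_{\mathfrak p}/\mathfrak qR_{\mathfrak p}$ and $B=A\otimes_RS$. By flatness, $S/\mathfrak qS$ embeds in $B$, so it suffices to show that $f$ is a nonzerodivisor in $B$. Again by flatness, the domain $S/\mathfrak pS$ embeds in its localization $B/\mathfrak pB$, which is the fiber over $\mathfrak p$. Thus $\mathfrak pB$ is prime and $f\notin\mathfrak pB$.

In case (ii), $A$ is Artinian, so $B$ is Ohm–Rush over $A$, and (i) applies to the zero ideal of $A$. In case (iii), $B/\mathfrak pB$ is a field and $\mathfrak pB$ consists of nilpotents, so $f$ is a unit of $B$. ∎

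Epstein [Ep] calls the conclusion of the next result the *residual McCoy property*. He proved it for semicontent algebras over a class of rings that includes the Noetherian ones. No hypothesis on $R$ is needed.

**Corollary 5.** *Let $S$ be a faithfully flat weak content $R$-algebra and $I$ an ideal of $R$. If $fg\in IS$ and $g\notin IS$, then $r\,c(f)\subseteq I$ for some $r\in R\setminus I$.*

*Proof.* We follow the usual deduction of McCoy's theorem from the Dedekind–Mertens formula. By Theorem 1(b) there is a least $n$ with $c(f)^nc(g)\subseteq I$, and $n\ge1$ because $c(g)\not\subseteq I$. Take any $r\in c(f)^{n-1}c(g)$ outside $I$. ∎

## 4. A semicontent algebra that is not a content algebra

Condition (b) of Theorem 1 cannot be strengthened to the Dedekind–Mertens formula, and Corollary 3 already fails in dimension one.

**Theorem 6.** *Let $R=\mathbb Z_{(3)}[3\sqrt2]\subset\mathbb R$ and $S=R[i]\subset\mathbb C$. Then $R$ is a one-dimensional Noetherian local domain, and $S$ is a semicontent $R$-algebra but not a content $R$-algebra.*

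*Proof.* Put $t=3\sqrt2$, so that $R\cong\mathbb Z_{(3)}[T]/(T^2-18)$. This Noetherian domain is integral over $\mathbb Z_{(3)}$. Hence each nonzero prime contains $3$, and therefore contains $t$. So the only primes are $0$ and $\mathfrak m=(3,t)$, and $R/\mathfrak m=\mathbb F_3$.

The $R$-module $S$ is free on $1,i$. It is therefore faithfully flat and Ohm–Rush, with $c(a+bi)=(a,b)$. Both $S$ and

$$S/\mathfrak mS\cong\mathbb F_3[X]/(X^2+1)\cong\mathbb F_9$$

are domains. Thus (2) holds, and $S$ is semicontent by Theorem 1.

Now take $f=t+3i$ and $g=t-3i$. Then $fg=18+9=27$, so

$$c(f)=c(g)=\mathfrak m,\qquad c(fg)=27R\subseteq\mathfrak m^3 .$$

The formula $c(f)^{n+1}c(g)=c(f)^nc(fg)$ would give $\mathfrak m^{n+2}\subseteq\mathfrak m^{n+3}$. Nakayama's lemma would then force $\mathfrak m^{n+2}=0$, which is impossible since $3^{n+2}\neq0$. ∎

## References

[AH] T. Ananyan and M. Hochster, *Small subalgebras of polynomial rings and Stillman's conjecture*, J. Amer. Math. Soc. **33** (2020), 291–309.

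[Bo] N. Bourbaki, *Commutative Algebra, Chapters 1–7*, Springer, 1989.

[Du] P. Dutton, *Prime ideals attached to a module*, Quart. J. Math. Oxford (2) **29** (1978), 403–413.

[Ep] N. Epstein, *The McCoy property in Ohm-Rush algebras*, arXiv:2010.04208.

[ES0] N. Epstein and J. Shapiro, *Strong Krull primes and flat modules*, J. Pure Appl. Algebra **218** (2014), 1712–1729; arXiv:1303.7458.

[ES1] N. Epstein and J. Shapiro, *The Ohm-Rush content function*, J. Algebra Appl. **15** (2016), 1650009; arXiv:1405.3000.

[ES2] N. Epstein and J. Shapiro, *The Ohm-Rush content function II. Noetherian rings, valuation domains, and base change*, J. Algebra Appl. **18** (2019), 1950100; arXiv:1703.02114.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[OR] J. Ohm and D. E. Rush, *Content modules and algebras*, Math. Scand. **31** (1972), 49–68.

[Ru] D. E. Rush, *Content algebras*, Canad. Math. Bull. **21** (1978), 329–334.
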